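\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainclly}[maintheorem]{Corollary}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\XX}{\mathcal{X}^1(M)}

\title{Finitely many homoclinic classes and\\
dense basins of attraction: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a vector field {\em tame} if its homoclinic classes are finite in
number. Carballo and Morales proved that a $C^1$ generic tame vector field
on a closed manifold has finitely many attractors, and finitely many
repellers, whose basins fill an open-dense set. We give a short proof from
Pugh's density theorem and a single application of Hayashi's connecting
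lemma. It needs no structure theorem for generic homoclinic classes, no
theorem on the limit sets of generic points, and no chain recurrence.
\end{abstract}

\section{Introduction}

In this note we give a short proof of the dichotomy of Carballo and Morales
\cite{CM} between infinitely many homoclinic classes and finitely many
attractors with dense basins. The idea is to cover the manifold by the
closures of finitely many stable manifolds, and to show that each closure
with nonempty interior leads to an attractor.

We first fix the terminology, which is that of \cite{CM}. Let $M$ be a
closed manifold of dimension at least three, and let $\XX$ be the space of
$C^1$ vector fields on $M$ with the $C^1$ topology. A property is
{\em generic} if it holds on a residual subset of $\XX$. For $X\in\XX$ we
write $X^t$ for the flow, $\omega(x)$ and $\alpha(x)$ for the limit sets of
a point $x$, and $\Omega(X)$ for the nonwandering set.

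A set $\Lambda$ is {\em transitive} if $\Lambda=\omega(x)$ for some
$x\in\Lambda$. It is an {\em attractor} if, in addition, some neighborhood
$U$ of $\Lambda$ satisfies $X^t(U)\subseteq U$ for $t>0$ and
$\bigcap_{t\geq0}X^t(U)=\Lambda$. Its {\em basin}
$B(\Lambda)=\{x:\omega(x)\subseteq\Lambda\}$ is then an open neighborhood
of $\Lambda$. {\em Repellers} and their basins are the same objects for $-X$.

A {\em closed orbit} is a singularity or a periodic orbit. A hyperbolic
closed orbit $O$ has stable and unstable manifolds $W^s(O)$ and $W^u(O)$.
When $O$ is periodic, its {\em homoclinic class} is the closure of the set
where these manifolds meet transversely. This class contains $O$, possibly
reduces to $O$, and is transitive \cite{Ne}.

The following result was motivated by Ma\~n\'e's dichotomy for surface
diffeomorphisms \cite{Ma} and by Palis's conjecture on the finitude of
attractors \cite{Pa}.

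\begin{maintheorem}[Carballo and Morales]
\label{thm-main}
There is a residual set $\mathcal{R}\subseteq\XX$ with the following
property. If $X\in\mathcal{R}$ has only finitely many homoclinic classes,
then there are finitely many attractors of $X$ the union of whose basins is
open and dense in $M$, and the same is true for repellers.
\end{maintheorem}

Besides Pugh's density theorem, the proof in \cite{CM} depends on three
generic properties, each with its own perturbation argument:
\begin{enumerate}
\item[(i)] $\cl(W^u(O))$ is Lyapunov stable for every closed orbit $O$
(\cite{MP1}, \cite[Lemma 3.4]{CMP});
\item[(ii)] the homoclinic class of $O$ equals
$\cl(W^s(O))\cap\cl(W^u(O))$ (\cite{Ar}, \cite[Lemma 3.5]{CMP});
\item[(iii)] $\omega(x)$ is Lyapunov stable for a residual set of points $x$
\cite{MP2}.
\end{enumerate}
Properties (i) and (ii) make the classes disjoint and isolated, and (iii)
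makes the basins dense. Abdenur \cite{Ab} obtained filtrations for generic
tame systems. A later route to the theorem goes through Conley's theory and
the connecting lemma for pseudo-orbits of Bonatti and Crovisier \cite{BC},
which is considerably harder than Hayashi's lemma.

We show that (ii) and (iii) are unnecessary. In place of (ii), we cover
$\Omega(X)$ by as few transitive sets as possible and choose in each one a
closed orbit that misses the others. In place of (iii), we observe that if
$\cl(W^s(O))$ has an interior point, then all of $W^u(O)$ is nonwandering.
Neither step involves a perturbation.

Property (i) is proved in full in Lemma~\ref{lem-stable}. The perturbation
there is the one in the appendix of \cite{CMP}, with a shorter Baire
argument. The relation $\prec$ used below is the classical prolongation
\cite{BS}, applied to generic dynamics in \cite{Ar,GW}. The passage from
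Lyapunov stability to a trapping neighborhood is classical as well (compare
\cite[Lemma 2.2]{CM}). Our use of an invariant interior is similar in spirit
to the study of homoclinic classes with interior in \cite{ABD}.

The proof also describes the attractors. For generic tame diffeomorphisms,
the density of the union of the stable manifolds of periodic orbits was
noted by Arbieto and Obata \cite{AO}.

\begin{mainclly}
\label{cll}
If $X\in\mathcal{R}$ has finitely many homoclinic classes, then it has only
finitely many attractors. Each of them is $\cl(W^u(O))$ for a closed orbit
$O$ whose stable manifold is dense in the basin.
\end{mainclly}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cll}}

We begin with the two theorems that we quote and some elementary facts.
Two lemmas then establish (i).

\begin{thm}[General Density Theorem \cite{Pu,PR}]
\label{pugh}
For $X$ in a residual set $\mathcal{P}\subseteq\XX$, all closed orbits are
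hyperbolic and their union is dense in $\Omega(X)$.
\end{thm}

\begin{thm}[Connecting Lemma \cite{Ha,WX,We}]
\label{hayashi}
Let $\mathcal{U}$ be a neighborhood of $X\in\XX$, and let $x$ be a point on
no closed orbit of $X$. There is $T>0$ such that every neighborhood $W$ of
the arc $\{X^t(x):|t|\leq T\}$ contains a neighborhood $W'$ of $x$ with the
following property. If $p,q\notin W$, and the positive orbit of $p$ and the
negative orbit of $q$ both meet $W'$, then some $Y\in\mathcal{U}$ equals $X$
outside $W$ and has $q$ on the positive $Y$-orbit of $p$.
\end{thm}

In the usual statement (see \cite[Lemma 3.6]{CMP}), $W$ is a tube of small
radius $\delta$ and $W'$ is a ball of radius $\delta/\rho$. The form above
follows by taking $\delta$ small.

Write $x\prec y$ if there are $x_n\to x$ and $t_n\to+\infty$ with
$X^{t_n}(x_n)\to y$. Replacing $X$ by $-X$ reverses this relation. It has
the following properties.
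\begin{enumerate}
\item[(P1)] The relation is closed in $M\times M$, and $x\prec x$ if and
only if $x\in\Omega(X)$.
\item[(P2)] $x\prec y$ holds if $y\in\omega(x)$, if $x\in\alpha(y)$, or if
$x$ and $y$ lie in a common transitive set.
\item[(P3)] If $K$ is compact and invariant, $x_n\to x\in K$, $t_n\geq0$ and
$X^{t_n}(x_n)\to y\notin K$, then $t_n\to\infty$, and so $x\prec y$.
\item[(P4)] If $O$ is a hyperbolic closed orbit, then $x\prec y$ for all
$x\in W^s(O)$ and $y\in W^u(O)$.
\end{enumerate}
The first three follow from the definition and the continuity of the flow.
The last follows from the Inclination Lemma \cite{PM}.

We use two more standard facts about a hyperbolic closed orbit $O$
\cite{PM}. First, $O$ and the compact parts of $W^u(O)$ vary continuously
with $X$. Second, if $N$ is a small enough neighborhood of $O$, then every
point whose negative orbit stays in $N$ belongs to $W^u(O)$. In particular,
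no other closed orbit is contained in $N$.

\begin{lemma}
\label{lem-exit}
Let $O$ be a hyperbolic closed orbit. Suppose that $x_n\to x\in O$,
$t_n\geq0$ and $X^{t_n}(x_n)\to y\notin O$. Then, along a subsequence, there
are $s_n\in[0,t_n]$ such that $X^{s_n}(x_n)$ converges to a point of
$W^u(O)\setminus O$.
\end{lemma}

\begin{proof}
Take $N$ as above, compact and not containing $y$. For large $n$, let
$s_n\in[0,t_n]$ be the first time at which the positive orbit of $x_n$ meets
$\partial N$. Along a subsequence, $X^{s_n}(x_n)\to b\in\partial N$. Since
$b\notin O$, (P3) gives $s_n\to\infty$. Hence the negative orbit of $b$
stays in $N$, and $b\in W^u(O)$.
\end{proof}

Note that a point of $W^u(O)\setminus O$ or $W^s(O)\setminus O$ lies on no
closed orbit.

\begin{lemma}
\label{lem-stable}
There is a residual set $\mathcal{Q}\subseteq\mathcal{P}$ such that, for
every $X\in\mathcal{Q}$ and every closed orbit $O$ of $X$,
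\begin{equation}
\label{eq-u}
x\prec y\ \text{ and }\ x\in\cl(W^u(O))
\quad\Longrightarrow\quad y\in\cl(W^u(O)).
\end{equation}
\end{lemma}

\begin{proof}
Fix a countable base $\mathcal{B}$ of $M$ that is closed under finite
unions. For $U,V\in\mathcal{B}$, let $\mathcal{O}(U,V)$ be the set of vector
fields having a hyperbolic closed orbit contained in $U$ whose unstable
manifold meets $V$. This set is open, so its boundary is nowhere dense.
Therefore
\[
\mathcal{Q}=\mathcal{P}\setminus
\bigcup_{U,V\in\mathcal{B}}\partial\mathcal{O}(U,V)
\]
is residual. Let $X\in\mathcal{Q}$, put $K=\cl(W^u(O))$, and suppose for a
contradiction that $x\in K$, $x\prec y$ and $y\notin K$.

\medskip\noindent
{\em Case 1: $x$ lies on no closed orbit.}
Choose $U\in\mathcal{B}$ containing $O$ and no other closed orbit. Choose
$V\in\mathcal{B}$ containing $y$ with $\cl(V)\cap K=\emptyset$. Then
$X\notin\mathcal{O}(U,V)$. As $X\in\mathcal{Q}$, a whole neighborhood
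$\mathcal{U}$ of $X$ is disjoint from $\mathcal{O}(U,V)$.

Apply Theorem~\ref{hayashi} to $\mathcal{U}$ and $x$. The arc lies in
$K\setminus O$, so it has a compact neighborhood $W$ disjoint from
$O\cup V$. Let $W'$ be the corresponding neighborhood of $x$. Since $W^u(O)$
meets $W'$, we can flow backwards to a point $p\in W^u(O)$ whose positive
orbit meets $W'$ and whose negative orbit, including $p$, misses $W$. Since
$x\prec y$, there is $q\in V$ whose negative orbit meets $W'$.

Let $Y\in\mathcal{U}$ be given by the theorem. It equals $X$ near $O$ and
along the negative orbit of $p$. So $O$ is a hyperbolic closed orbit of $Y$,
and its unstable manifold for $Y$ contains $p$, hence $q$. Thus
$Y\in\mathcal{O}(U,V)$, a contradiction. This proves \eqref{eq-u} for all
$y$ whenever $x$ lies on no closed orbit.

\medskip\noindent
{\em Case 2: $x$ lies on a closed orbit $\gamma$.}
We first check that $W^u(\gamma)\subseteq K$, which is clear if $\gamma=O$.
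If $\gamma\neq O$, then $x$ is a limit of points of $W^u(O)$, and their
negative orbits tend to $O$. Lemma~\ref{lem-exit}, applied to $-X$ and
$\gamma$, gives a point $a\in K\cap W^s(\gamma)\setminus\gamma$. By (P4) and
Case~1 applied to $a$, we get $W^u(\gamma)\subseteq K$.

Now apply Lemma~\ref{lem-exit} to sequences $x_n,t_n$ that realize
$x\prec y$. We obtain $X^{s_n}(x_n)\to b\in W^u(\gamma)\setminus\gamma$, so
$b\in K$. Property (P3), with the times $t_n-s_n$, gives $b\prec y$. Case~1
applied to $b$ yields $y\in K$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-main}]
Let $\mathcal{R}$ be the residual set of all $X$ such that both $X$ and $-X$
belong to $\mathcal{Q}$. Every closed orbit $O$ of $X\in\mathcal{R}$
satisfies \eqref{eq-u} and its time reversal,
\begin{equation}
\label{eq-s}
x\prec y\ \text{ and }\ y\in\cl(W^s(O))
\quad\Longrightarrow\quad x\in\cl(W^s(O)).
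\end{equation}

Suppose that $X\in\mathcal{R}$ has finitely many homoclinic classes. Its
singularities are hyperbolic, hence finite in number. By
Theorem~\ref{pugh}, $\Omega(X)$ is the union of the classes and the
singularities. So we can write
\[
\Omega(X)=\Lambda_1\cup\dots\cup\Lambda_k
\]
with each $\Lambda_i$ transitive and with $k$ as small as possible. By
minimality, the invariant set
$\Omega(X)\setminus\bigcup_{j\neq i}\Lambda_j$ is nonempty, and it is open
in $\Omega(X)$. By Theorem~\ref{pugh} it contains a closed orbit $O_i$. Thus
\begin{equation}
\label{eq-own}
O_i\subseteq\Lambda_i,\qquad
O_i\cap\Lambda_j=\emptyset\quad\text{for }j\neq i.
\end{equation}

Put $S_i=\cl(W^s(O_i))$. By (P2) and \eqref{eq-s} we have
$\Lambda_i\subseteq S_i$. For any $x\in M$, the set $\omega(x)$ meets some
$\Lambda_i$, and then $x\in S_i$, again by (P2) and \eqref{eq-s}. Hence
\begin{equation}
\label{eq-cover}
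M=S_1\cup\dots\cup S_k.
\end{equation}

\begin{claim}
If $S_i$ has nonempty interior, then $\Lambda_i=\cl(W^u(O_i))$, and this set
is an attractor.
\end{claim}

\begin{proof}
The interior of $S_i$ is open and invariant, and it contains a point
$a\in W^s(O_i)$. Let $b\in W^u(O_i)$. By (P4) we have $a\prec b$, so $b$ is
a limit of points of that interior, and $b\in S_i$. Thus $b$ is a limit of
points $c_n\in W^s(O_i)$. Each satisfies $c_n\prec b$ by (P4), so
$b\in\Omega(X)$ by (P1).

Any $\Lambda_j$ that contains $b$ also contains $\alpha(b)=O_i$, so $j=i$ by
\eqref{eq-own}. This proves $\cl(W^u(O_i))\subseteq\Lambda_i$. The opposite
inclusion follows from (P2) and \eqref{eq-u}. Now \eqref{eq-u} reads
\begin{equation}
\label{eq-trap}
x\prec y\ \text{ and }\ x\in\Lambda_i
\quad\Longrightarrow\quad y\in\Lambda_i.
\end{equation}

If $\Lambda_j$ met $\Lambda_i$ for some $j\neq i$, then (P2) and
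\eqref{eq-trap} would give $O_j\subseteq\Lambda_j\subseteq\Lambda_i$,
contrary to \eqref{eq-own}. So $\Lambda_i$ has a compact neighborhood $N$
with $N\cap\Omega(X)=\Lambda_i$. Let
\[
U=\{x\in M: X^t(x)\in N\text{ for all }t\geq0\}.
\]
Clearly $X^t(U)\subseteq U$ for $t>0$. Moreover, $U$ is a neighborhood of
$\Lambda_i$. Otherwise there would be $x_n\to x\in\Lambda_i$ and $t_n\geq0$
with $X^{t_n}(x_n)\notin N$, and a limit point of $X^{t_n}(x_n)$ would
contradict (P3) and \eqref{eq-trap}.

Finally, if $y\in\bigcap_{t\geq0}X^t(U)$, then
$\alpha(y)\subseteq N\cap\Omega(X)=\Lambda_i$, so $y\in\Lambda_i$ by (P2)
and \eqref{eq-trap}. Hence $\bigcap_{t\geq0}X^t(U)=\Lambda_i$, and the
transitive set $\Lambda_i$ is an attractor.
\end{proof}

Let $I$ be the set of indices $i$ for which $S_i$ has nonempty interior. The
remaining $S_i$ are finitely many closed nowhere dense sets. So
\eqref{eq-cover} shows that $\bigcup_{i\in I}W^s(O_i)$ is dense in $M$. For
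$i\in I$, the set $\Lambda_i$ is an attractor whose open basin contains
$W^s(O_i)$. Therefore $\bigcup_{i\in I}B(\Lambda_i)$ is open and dense.

The vector field $-X$ belongs to $\mathcal{R}$ and has the same homoclinic
classes as $X$. Applying the above to $-X$ gives the repellers.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cll}]
The basin of any attractor $A$ meets $B(\Lambda_i)$ for some $i\in I$, so
$A$ meets $\Lambda_i$. A dense positive orbit in either of these two sets
then enters the basin of the other, and so $A=\Lambda_i=\cl(W^u(O_i))$. The
basins $B(\Lambda_j)$, $j\in I$, are open and disjoint, they contain the
respective manifolds $W^s(O_j)$, and the union of these manifolds is dense
in $M$. Hence $W^s(O_i)$ is dense in $B(A)$.
\end{proof}

\end{document}
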